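\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Cthree}{\mathsf{C}_3}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\vol}{vol}
\newcommand{\define}{\mathrel{\mathop:}=}

\begin{document}

\title{On compact geometries of type $\Cthree$ without homogeneity}
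\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every flat compact geometry of type $\Cthree$ with connected finite-dimensional panels is simply connected or covered by a building, and that every smooth one with connected panels, flat or not, has a finite fundamental group or is covered by a building.
We also deform each of the two exceptional homogeneous geometries into continuum many simply connected compact geometries with trivial automorphism group, which solves a problem of Kramer and Lytchak.
\end{abstract}

\section{Introduction}

By the work of Tits~\cite{Tit81}, the only obstruction for a geometry of Coxeter type to be 2-covered by a building lies in its residues of type $\Cthree$ and $\mathsf{H}_3$. Free constructions yield many geometries of type $\Cthree$ which are not covered by a building, but the only known finite one is the Neumaier geometry~\cite{Neu}.

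Kramer and Lytchak~\cite{KL} studied compact geometries with connected panels which admit a compact flag-transitive group. In type $\Cthree$ exactly two of these are not covered by a building. They come from polar actions on the Cayley plane (see~\cite{PT} and~\cite{GK}). Like the Neumaier geometry they are \emph{flat}, meaning that all points are incident with all planes.

Schillewaert and Struyve~\cite{SS} described these two exceptional geometries by means of composition algebras, determined their automorphism groups, and proved that they are simply connected. Their proof of the last fact depends on the classification in~\cite{KL}. Pasini~\cite{Pas19} later gave a combinatorial proof which does not. Both proofs are specific to the two geometries.

In this paper we show that simple connectedness requires neither a group action nor an algebraic model. Consider a compact geometry of type $\Cthree$ with connected panels, in which point rows have finite dimension $m$ and pencils of planes have finite dimension $n$. If the geometry is flat, we prove that $(m,n)$ is $(1,1)$, $(1,5)$ or $(2,3)$. In the last two cases the geometry is always simply connected, and in the first it is simply connected or covered by a building (Theorem~\ref{thm:flat}). If the geometry is smooth, but not necessarily flat, then it is covered by a building or its fundamental group is finite (Theorem~\ref{thm:smooth}).

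These results apply to many more geometries than were known. For both $(1,5)$ and $(2,3)$ we construct $2^{\aleph_0}$ pairwise non-isomorphic smooth flat geometries with trivial automorphism group (Theorem~\ref{thm:rigid}). This answers Problem~4 of~\cite{KL}, which asks for non-homogeneous compact geometries of irreducible spherical type and rank at least three that are not 2-covered by buildings. The examples belong to a family for which we determine all isomorphisms (Theorem~\ref{thm:iso}), extending the calculation of automorphism groups in~\cite{SS}.

The main tool is a multiplication on the set of projections of a point onto a plane. The size of this set is a classical invariant, being one more than the Ott--Liebler number (see~\cite[Ch.~14]{Pas94}). We turn the set into a compact H-space which has the fundamental group of the geometry as an abstract quotient. In the exceptional cases this space is a homotopy 7-sphere, and the quotient is trivial because $\Sph^7$ is not homotopy associative.

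Sections~\ref{section:H} and~\ref{section:geom} contain the topological and geometric preparations. The new geometries are constructed in Section~\ref{section:ovoids} and their automorphisms are studied in Section~\ref{section:auto}. Section~\ref{section:simple}, which does not depend on these two sections, deals with simple connectedness.

\section{H-spaces with division}\label{section:H}

By an \emph{H-space with division} we mean a compact Hausdorff space $X$ with two continuous multiplications $x\cdot y$ and $x\circ y$, having a common two-sided unit $e$, such that the maps $x\mapsto x\cdot y$ and $x\mapsto y\circ x$ are bijective for every $y$. Define $x/y$ by $(x/y)\cdot y=x$. This operation is continuous, as $(x,y)\mapsto(x\cdot y,y)$ is a continuous bijection of a compact Hausdorff space.

A \emph{homomorphism} from $X$ to an abstract group is a map $\vartheta$ satisfying
$$
\vartheta(x\cdot y)=\vartheta(x\circ y)=\vartheta(x)\vartheta(y).
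$$
No continuity is required. Its \emph{kernel} is $\vartheta^{-1}(1)$. If the kernel has an interior point, then right translation shows that $\vartheta$ is locally constant.

We will use the following results.
\begin{enumerate}[(H1)]
\item If $\Sph^d$ with $d\geq1$ is an H-space, then $d\in\{1,3,7\}$ (Adams~\cite{Ada}).
\item No H-space multiplication on $\Sph^3$ is homotopy commutative, and none on $\Sph^7$ is homotopy associative (James~\cite{Jam}).
\item A connected H-space with the homotopy type of a finite complex and the rational cohomology of a sphere is homotopy equivalent to $\Sph^1$, $\Sph^3$, $\Sph^7$, $\RP^3$ or $\RP^7$ (Browder~\cite{Bro}).
\item The inclusion $\mathsf{O}(3)\to\Homeo(\R^3)$ is a weak homotopy equivalence. (This is the topological form, due to Cerf, of the Smale conjecture proved by Hatcher~\cite{Hat}.)
\end{enumerate}

\begin{lemma}\label{lem:homotopic}
Let $X$ be a path-connected H-space with division such that $X\setminus\{e\}$ is contractible, and let $\vartheta$ be a non-trivial homomorphism on $X$. Then any two continuous maps $f,g:Y\to X$ with $\vartheta f=\vartheta g$ are homotopic.
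\end{lemma}
\proof
The map $f/g$ has its values in the kernel, so it misses some point $z$. The space $X\setminus\{z\}=(X\setminus\{e\})\cdot z$ is contractible. Hence $f/g$ is homotopic to the constant map $e$, and $f=(f/g)\cdot g$ is homotopic to $g$.
\qed

All our results on simple connectedness rest on the next proposition.

\begin{prop}\label{prop:H}
Let $X$ be an H-space with division. A homomorphism $\vartheta$ on $X$ is trivial in each of the following cases.
\begin{enumerate}[i.]
\item $X$ is homotopy equivalent to $\Sph^7$ and $X\setminus\{e\}$ is contractible.
\item $X$ is a connected closed manifold with the rational cohomology of a sphere, and the kernel of $\vartheta$ contains a non-constant path.
\end{enumerate}
\end{prop}
\proof
Assume that $\vartheta$ is non-trivial. In case (i), Lemma~\ref{lem:homotopic} shows that the maps $(x\cdot y)\cdot z$ and $x\cdot(y\cdot z)$ are homotopic, against (H2).

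Consider case (ii). If $X$ is a circle, then the kernel has an interior point, so $\vartheta$ is constant. Otherwise, by (H3) and the Poincar\'e conjecture in dimensions three and seven, the universal cover of $X$ is homeomorphic to $\Sph^3$ or $\Sph^7$. Both multiplications lift to this cover, and the lifted translations are bijective because they are lifts of homeomorphisms. The homomorphism pulls back and the path lifts. In view of (i) we may therefore assume that $X=\Sph^3$.

After a right translation we have a path $\omega$ in the kernel from $e$ to a point $o\neq e$. Identify $X\setminus\{e\}$ with $\R^3$, with $o$ as the origin. The maps
$$
\kappa_y:x\mapsto (y\circ x)/y
$$
are homeomorphisms which fix $e$ and preserve the kernel, and $\kappa_e$ is the identity. So $y\mapsto\kappa_y$ defines a class in $\pi_3(\Homeo(\R^3))$. If this class were zero, then $y\circ x=\kappa_y(x)\cdot y$ would be homotopic to $x\cdot y$ as a map on $X\times X$. It is also homotopic to $y\cdot x$ by Lemma~\ref{lem:homotopic}, contradicting (H2). So the class is non-zero.

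Let $a\in\R^3\setminus\{o\}$. The map $\Homeo(\R^3)\to\R^3\setminus\{o\}$ given by $h\mapsto h(a)-h(o)$ restricts to an orbit map $\SO(3)\to\Sph^2$. By (H4) it therefore induces an isomorphism on $\pi_3$. It follows that $y\mapsto\kappa_y(a)-\kappa_y(o)$ is not null-homotopic in $\R^3\setminus\{o\}$.

Now take $a\neq e$ on $\omega$, so close to $e$ that $|\kappa_y(a)|>|\kappa_y(o)|$ for all $y$. The homotopy $\kappa_y(a)-t\kappa_y(o)$ shows that $y\mapsto\kappa_y(a)$ is not null-homotopic in $X\setminus\{e,o\}$. For all $z$ in a small ball around $e$ the same then holds for
$$
f_z:y\mapsto\kappa_y(a)\cdot z .
$$
The image of $f_z$ has to meet $\omega$. Otherwise $e$ and $o$ could be joined by a smoothly embedded arc missing this compact image, and the complement of such an arc is a contractible subset of $X\setminus\{e,o\}$. As $\vartheta f_z$ is constant with value $\vartheta(z)$, we find $\vartheta(z)=1$. So the kernel has an interior point and $\vartheta$ is constant, a contradiction.
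\qed

\section{Geometries}\label{section:geom}

\subsection{Geometries of type $\Cthree$}

We follow the terminology of~\cite{SS}. A \emph{geometry of type $\Cthree$} is a connected geometry $\Gamma$ whose vertices are \emph{points}, \emph{lines} and \emph{planes}, such that the residue $\Gamma_v$ of a vertex $v$ is respectively a generalized quadrangle, a generalized digon or a projective plane. All residues are thick.

We write $p\in L$, $p\in\pi$ and $L\subset\pi$ for incidence, although a vertex need not be determined by its points. An \emph{edge path} is a sequence of consecutively incident vertices. It may contain \emph{backtracks} $(u,v,u)$.

The diagram implies that $p\in L\subset\pi$ gives $p\in\pi$, and that two distinct coplanar lines have exactly one common point. As point residues are quadrangles, we also have the following.
\begin{enumerate}[(G1)]
\item Two distinct planes have at most one common line.
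\item If $q\in M$ and $q\in\pi$, there is an edge path $(\pi,N,\psi,M)$ in $\Gamma_q$. If $M\not\subset\pi$, then it is unique, with $\psi\neq\pi$ and $N\neq M$. If $M\subset\pi$, then $\psi=\pi$ or $N=M$.
\end{enumerate}
Tits showed that $\Gamma$ is a building if and only if no two distinct lines have two distinct points in common (\cite[6.2.3]{Tit81}). A building is never flat.

\subsection{Compact and smooth geometries}\label{sec:compact}

Let $V_1$, $V_2$, $V_3$ be the sets of points, lines and planes, and let $V_J\subseteq\prod_{j\in J}V_j$ be the set of flags of type $J$. The geometry is \emph{compact} if the $V_j$ are compact Hausdorff spaces and all $V_J$ are closed. We call a compact geometry \emph{smooth} if the $V_j$ are smooth manifolds, the $V_J$ are smooth submanifolds, and the projections $V_J\to V_{J'}$ for $J'\subseteq J$ are submersions. For example, a compact geometry with a continuous flag-transitive action of a compact Lie group is smooth.

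A map between compact Hausdorff spaces is continuous if its graph is compact. This gives the continuity of all geometric operations used below.

The \emph{panels} are the point rows of lines, the pencils of lines through a point in a plane, and the pencils of planes through a line. Suppose that they are connected and of finite covering dimension. Via projectivities, all panels of the first two kinds are homeomorphic, and so are all panels of the third kind. We call their respective dimensions $m,n\geq1$ the \emph{parameters} of $\Gamma$. The theory of compact polygons provides the following facts, see~\cite[Ch.~4--5]{CPP}, \cite{GrK} and~\cite[Ch.~2--3]{Kra}.
\begin{enumerate}[(P1)]
\item Each panel is a compact metrizable ANR, homotopy equivalent to a sphere of the same dimension, and the complement of any point in it is contractible. A panel of dimension one is a circle.
\item One has $m\in\{1,2,4,8\}$. The point space and the line space of a plane are homeomorphic to $\RP^2$ if $m=1$. If $m>1$ they are simply connected, with rational cohomology ring $\Q[u]/(u^3)$ where $\deg u=m$.
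\end{enumerate}

\subsection{Coverings}\label{sec:cov}

Coverings and simple connectedness of $\Gamma$ refer to the simplicial complex $|\Gamma|$ of flags, and do not involve the compact topology. The universal cover $\widetilde\Gamma$ is again of type $\Cthree$. We write $[u_0,\dots,u_k]$ for the homotopy class of an edge path, and multiply classes by concatenation. The \emph{fundamental group} $E(\Gamma,p)$ consists of the classes of closed edge paths at $p$. An edge path $(u_0,\dots,u_k)$ in $\Gamma_v$ is homotopic to $(u_0,v,u_k)$.

The complex $|\Gamma|$ arises from the incidence graph of lines and planes by attaching a cone over each of the connected subgraphs $\Gamma_q$. The fundamental group of the graph $\Gamma_q$ is normally generated by its 8-cycles, as it has girth eight and diameter four. Hence the fundamental group of $\Gamma$ is that of the line-plane graph modulo the 8-cycles contained in point residues.

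\section{Geometries from ovoids}\label{section:ovoids}

In this section we generalize the construction of~\cite[Section~4]{SS}, keeping only the extension property of algebra embeddings on which it is based. The relevance of a Hermitian form for the point residues was already remarked there. A related construction of flat geometries, from the Klein quadric, is due to Rees~\cite{Ree}.

\subsection{Construction of $\Gamma(\Phi)$}

Let $(k,l)$ be $(\R,7)$ or $(\C,3)$, and give $A\define k^3$ and $B\define k^l$ their standard inner products. The form $(a|a')-(b|b')$ on $A\oplus B$ defines a polar space $\Delta$ of rank three. Its totally isotropic subspaces are the graphs of the linear isometric embeddings of subspaces of $A$ into $B$.

Let $\Omega\subseteq\Hom_k(A,B)$ be the manifold of isometric embeddings of $A$. A subset $\Phi\subseteq\Omega$ is an \emph{ovoid} (of the dual polar space) if every isometric embedding of a two-dimensional subspace of $A$ into $B$ extends to exactly one member of $\Phi$. Equivalently, for each orthonormal pair $(a,a')$ in $A$ the evaluation
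$$
\varepsilon_{a,a'}:\phi\mapsto(\phi(a),\phi(a'))
$$
maps $\Phi$ bijectively onto the manifold of orthonormal pairs in $B$. We call $\Phi$ \emph{smooth} if it is a compact submanifold and all these bijections are diffeomorphisms.

An ovoid $\Phi$ gives rise to a geometry $\Gamma(\Phi)$ with the following vertices.
\begin{itemize}
\item The points are the two-dimensional subspaces $U$ of $A$.
\item The lines are the points $[a,b]$ of $\Delta$, so $|a|=|b|\neq0$.
\item The planes are the members $\phi$ of $\Phi$.
\end{itemize}
The line $[a,b]$ is incident with $U$ if $a\in U$, and with $\phi$ if $\phi(a)=b$. Points and planes are always incident.

\subsection{$\Gamma(\Phi)$ is of type $\Cthree$}

\begin{prop}\label{prop:C3}
The geometry $\Gamma(\Phi)$ is flat and of type $\Cthree$. Two of its lines are coplanar if and only if they are collinear as points of $\Delta$. If $\Phi$ is smooth, then $\Gamma(\Phi)$ is smooth with connected panels, and has parameters $(1,5)$ if $k=\R$ and $(2,3)$ if $k=\C$.
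\end{prop}
\proof
The residue of a plane is the projective plane of $A$, and that of a line is a digon. The lines through $U$ are the isotropic points of $U\oplus B$. By the definition of an ovoid, taking the graph of $\phi|_U$ is a bijection from $\Phi$ to the set of totally isotropic two-dimensional subspaces of $U\oplus B$. So the residue of $U$ is the thick classical quadrangle of a form of signature $(2,l)$. The coplanarity criterion holds because every line of $\Delta$ lies in the graph of a member of $\Phi$.

Let $\Phi$ be smooth, and let $\mathbb{P}(A)$ and $\mathbb{F}(A)$ be the point and flag manifolds of the projective plane of $A$. The space $V_2$ is a sphere bundle over $\mathbb{P}(A)$, and $V_{12}$ is its pullback to $\mathbb{F}(A)$. Further $V_{13}=V_1\times\Phi$, while $V_{23}$ and $V_{123}$ are embedded copies of $\mathbb{P}(A)\times\Phi$ and $\mathbb{F}(A)\times\Phi$. The maps $V_{23}\to V_2$ and $V_{123}\to V_{12}$ are submersions because, for a unit vector $a$, the map $\phi\mapsto\phi(a)$ is a submersion onto the unit sphere of $B$. For the other projections this is then clear.

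Point rows and pencils of lines are projective lines over $k$. The pencil of planes through $[a,b]$ is identified by $\varepsilon_{a,a'}$ with the unit sphere of $b^\perp$, which is $\Sph^5$ or $\Sph^3$.
\qed

\subsection{Possibilities for $\Phi$}\label{sec:pos}

There is a standard ovoid $\Phi_0$. For $k=\C$ it is $\SU(3)$. For $k=\R$ we view $A$ and $B$ as the pure quaternions and the pure octonions, and $\Phi_0$ consists of the restrictions of the algebra embeddings $\HH\to\OO$. The geometries $\Gamma(\Phi_0)$ are the two exceptional geometries in the form given in~\cite{SS}, with each point replaced by its orthogonal complement.

The inverse of $\varepsilon_{a,a'}$ on $\Phi_0$ sends $(b,b')$ to the map $(a,a',a\times a')\mapsto(b,b',b\times b')$. Here $\times$ is the algebra product if $k=\R$, and the complex conjugate of the usual cross product if $k=\C$. So $\Phi_0$ is a smooth ovoid. It is a connected real analytic submanifold of $\Hom_k(A,B)$ defined by real polynomial equations, and it has codimension four, respectively one, in $\Omega$.

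We give $\Omega$ and its submanifolds the Riemannian metrics induced by the Euclidean space $\Hom_k(A,B)$.

\begin{lemma}\label{lem:deform}
Let $\nu$ be a smooth normal vector field along $\Phi_0$ in $\Omega$. For all sufficiently small $t>0$ the set $\Phi\define\{\exp_\phi(t\nu(\phi))\mid\phi\in\Phi_0\}$ is a smooth ovoid, and $\Phi\cap\Phi_0$ is the zero set of $\nu$.
\end{lemma}
\proof
Put $j_t(\phi)\define\exp_\phi(t\nu(\phi))$. For small $t$ this is a section of a tubular neighbourhood of $\Phi_0$, so $j_t$ is an embedding and $\Phi\cap\Phi_0$ is as claimed. The maps $\varepsilon_{a,a'}j_t$ depend continuously on $(a,a',t)$ in the $C^1$-topology, and are diffeomorphisms for $t=0$. Diffeomorphisms between closed manifolds form an open set, and the pairs $(a,a')$ form a compact set. So for small $t$ all these maps are diffeomorphisms.
\qed

\section{The full automorphism group of $\Gamma(\Phi)$}\label{section:auto}

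\subsection{Statement of results}

Consider the pairs $(\alpha,\beta)$ of isometries of $A$ and $B$ which are both linear or, if $k=\C$, both antilinear. Let $G$ be the group of these pairs modulo the scalar pairs $(\lambda,\lambda)$. It acts on $\Delta$. It also acts faithfully on $\Hom_k(A,B)$, by the $\R$-linear isometries $\phi\mapsto\beta\phi\alpha^{-1}$. Isomorphisms of geometries are not assumed to be continuous.

\begin{theorem}\label{thm:iso}
For any two ovoids $\Phi,\Phi'\subseteq\Omega$, the isomorphisms $\Gamma(\Phi)\to\Gamma(\Phi')$ correspond bijectively to the elements $g\in G$ with $g\Phi=\Phi'$. In particular the full automorphism group of $\Gamma(\Phi)$ is the stabilizer of $\Phi$ in $G$.
\end{theorem}

The stabilizer of $\Phi_0$ is $\SO(3)\times\mathsf{G}_2$, respectively $((\SU(3)\times\SU(3))/C_3)\rtimes C_2$. These are the groups found in~\cite{SS}. At the other extreme we have the following.

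\begin{theorem}\label{thm:rigid}
For each of the parameter pairs $(1,5)$ and $(2,3)$ there are $2^{\aleph_0}$ pairwise non-isomorphic smooth flat compact geometries of type $\Cthree$ with connected panels and trivial automorphism group. They are simply connected and not covered by a building.
\end{theorem}

\subsection{Reduction to the polar space}

We prove Theorem~\ref{thm:iso}. An element $g\in G$ with $g\Phi=\Phi'$ clearly induces an isomorphism. If $(\alpha,\beta)$ fixes every $[a,b]$, then varying $b$ for fixed $a$ shows that $\beta$ is a scalar, and $\alpha$ is then the same scalar. So the isomorphism determines $g$.

Conversely, by Proposition~\ref{prop:C3} an isomorphism permutes the points of $\Delta$ and preserves collinearity in both directions. It hence defines an automorphism of $\Delta$. Such an automorphism is induced by a semilinear bijection $g$ of $A\oplus B$ which preserves the form up to its field automorphism and a factor $\lambda$ (see~\cite[Theorem~8.6]{Tit74}). Comparing both arguments of the form shows that the field automorphism commutes with conjugation. So it preserves $\R$, and is the identity or conjugation.

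The lines through a point $U$ span $U\oplus B$. So $g$ permutes these hyperplanes. It therefore stabilizes their intersection $B$, and also $A=B^\perp$. It follows that $\lambda>0$, and after rescaling $g$ is a pair of isometries $(\alpha,\beta)$. As points and planes are determined by the lines incident with them, we conclude that $g\Phi=\Phi'$ and that $g$ induces the given isomorphism.
\qed

\subsection{Ovoids without symmetry}

We prove Theorem~\ref{thm:rigid}. The real span of $\Phi_0$ is invariant under $\SO(3)\times\mathsf{G}_2$, respectively $\SU(3)\times\SU(3)$. In the second case it is a complex subspace, as $\SU(3)$ contains a non-real scalar. By irreducibility it is all of $\Hom_k(A,B)$. So we can pick an $\R$-basis $\phi_1,\dots,\phi_s$ of this space inside $\Phi_0$.

Fix $\delta>0$, less than half the injectivity radius of $\Phi_0$, such that the closed balls of radius $\delta$ around the $\phi_i$ in $\Phi_0$ are disjoint and have total volume less than $\frac13\vol\Phi_0$. A ball of radius less than $\delta$ determines its centre and radius, because geodesics of length $2\delta$ are minimizing.

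For radii $0<r_1<\dots<r_s<\delta$, let $D$ be the union of the open balls of radius $r_i$ around $\phi_i$. The normal bundle of $\Phi_0$ is trivial over the $\delta$-balls, so there is a smooth normal field which is non-zero exactly on $D$. Lemma~\ref{lem:deform} provides a smooth ovoid $\Phi$ with
$$
\Phi\cap\Phi_0=\Phi_0\setminus D,\qquad \vol\Phi<\tfrac43\vol\Phi_0 .
$$
We fix one such ovoid for each choice of radii.

Let $\Phi$ and $\Phi'$ be two of these ovoids, possibly equal, with associated sets $D$ and $D'$. Suppose that $g\Phi=\Phi'$ with $g\in G$. The subsets $g(\Phi_0\setminus D)$ and $\Phi_0\setminus D'$ of $\Phi'$ both have volume larger than $\frac23\vol\Phi_0$. So $g\Phi_0\cap\Phi_0$ has positive volume. The polynomials defining $g\Phi_0$ then vanish identically on the connected analytic manifold $\Phi_0$. Hence $\Phi_0\subseteq g\Phi_0$, and equality holds by symmetry.

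It follows that $gD=D'$. As $g$ is an isometry of $\Phi_0$, it maps each ball of $D$ to a ball of $D'$ of the same radius. So the two choices of radii agree, and $g$ fixes every $\phi_i$. Thus $g=1$.

By Theorem~\ref{thm:iso} the geometries $\Gamma(\Phi)$ are pairwise non-isomorphic and have trivial automorphism group. They are smooth and flat by Proposition~\ref{prop:C3}, and simply connected by Theorem~\ref{thm:flat} below. As they are not buildings, they are not covered by buildings either.
\qed

\section{On simple connectedness}\label{section:simple}

In this section $\Gamma$ is an arbitrary compact geometry of type $\Cthree$ with connected finite-dimensional panels and parameters $(m,n)$. We put $d\define 2m+n$ and prove the following two theorems.

\begin{theorem}\label{thm:flat}
If $\Gamma$ is flat, then one of the following holds.
\begin{enumerate}[i.]
\item $(m,n)$ is $(1,5)$ or $(2,3)$, and $\Gamma$ is simply connected.
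\item $(m,n)=(1,1)$, and $\Gamma$ is simply connected or covered by a building.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:smooth}
If $\Gamma$ is smooth and not covered by a building, then its fundamental group is finite, of order at most that of the fundamental group of the manifold of points.
\end{theorem}

\paragraph{Sketch of proof. --}
To a point $p$ and a plane $\pi$ we attach a compact space $X(p,\pi)$ (Section~\ref{sec:X}). Moving $\pi$ or $p$ along an edge path induces a homeomorphism between such spaces (Section~\ref{sec:transport}). Short closed paths then yield two multiplications, and the fundamental group is a homomorphic image of the resulting H-space (Section~\ref{sec:mult}). It remains to identify this space well enough to apply Proposition~\ref{prop:H}, which we do in Sections~\ref{sec:flat} and~\ref{sec:smooth}.

\subsection{The spaces $X(p,\pi)$}\label{sec:X}

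For a point $p$ and a plane $\pi$, consider the pairs $(N,\psi)$ of a line and a plane with $N\subset\pi$, $N\subset\psi$ and $p\in\psi$. Such a pair is \emph{degenerate} if $\psi=\pi$ or $p\in N$. Degenerate pairs exist exactly when $p\in\pi$. Let $X(p,\pi)$ be the set of all pairs, with the degenerate ones identified to a single element $e$.

The disjoint union of all $X(p,\pi)$ is the quotient of a compact space of quadruples $(p,N,\psi,\pi)$ by a closed equivalence relation. It is therefore compact Hausdorff, and so is each $X(p,\pi)$.

For an edge path $(p,M,q,\pi)$, where $M$ is a line and $q$ is a point, choose an edge path $(\pi,N,\psi,M)$ in $\Gamma_q$ and put
$$
c(p,M,q,\pi)\define(N,\psi)\in X(p,\pi).
$$
If $q=p$ or $M\subset\pi$, then every choice gives $e$, by (G2). Otherwise the choice is unique, $\psi\neq\pi$, and $q$ is the only common point of $M$ and $N$, so the pair is non-degenerate. Hence $c$ is well defined. It has a compact graph and is therefore continuous.

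We also put $\theta(N,\psi)\define[p,\psi,N,\pi]$. All degenerate pairs give $[p,\pi]$, so $\theta$ is defined on $X(p,\pi)$. With the notation above, $[p,\psi,N,\pi]=[p,\psi,q,\pi]$, whence
\begin{equation}\label{eq:theta}
\theta(c(p,M,q,\pi))=[p,M,q,\pi].
\end{equation}

\subsection{Transport along edge paths}\label{sec:transport}

\begin{lemma}\label{lem:T}
Let $\pi$ and $\pi'$ be planes through a line $L$, and let $p$ be a point. There is a unique bijection $T_{(\pi,L,\pi')}:X(p,\pi)\to X(p,\pi')$ which maps $c(p,M,q,\pi)$ to $c(p,M,q,\pi')$ whenever $q\in L$.
\end{lemma}
\proof
Let $Z$ be the set of pairs $(q,M)$ with $q\in L$ and $p,q\in M$, and put $c_\pi(q,M)\define c(p,M,q,\pi)$. This maps $Z$ onto $X(p,\pi)$: given $(N,\psi)$, take a common point $q$ of $N$ and $L$, and a line $M\subset\psi$ through $p$ and $q$. It suffices to show that the partition of $Z$ into fibres of $c_\pi$ does not depend on the plane $\pi$ through $L$.

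Call $(q,M)$ \emph{generic} if $q\neq p$ and no plane contains both $M$ and $L$. Its image $(N,\psi)$ is then non-degenerate, and $N\neq L$. In any preimage, the point is the common point of $N$ and $L$, and the line is the one joining it to $p$ in $\psi$. So a generic pair forms a fibre by itself.

If $p\in L$, then the other pairs satisfy $q=p$ or $M=L$, and they are all mapped to $e$. If $p\notin L$, then for a non-generic pair there is a unique plane $\sigma$ through $L$ and $M$, and the image is $(L,\sigma)$. Two such pairs have the same image if and only if they have the same $\sigma$. None of these descriptions involves $\pi$.
\qed

\begin{lemma}\label{lem:S}
Let $p$ and $p'$ be points on a line $K$, and let $\pi$ be a plane. There is a unique bijection $S_{(p,K,p')}:X(p,\pi)\to X(p',\pi)$ which maps $c(p,M,q,\pi)$ to $c(p',M',q,\pi)$ whenever $K$, $M$ and $M'$ lie in a common plane.
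\end{lemma}
\proof
This time let $Z$ be the set of pairs $(\sigma,q)$ with $K\subset\sigma$, $q\in\sigma$ and $q\in\pi$. Put $c_p(\sigma,q)\define c(p,M,q,\pi)$, where $M\subset\sigma$ is a line through $p$ and $q$. (If $q=p$, the value is $e$ for every $M$.) This maps $Z$ onto $X(p,\pi)$: given $(N,\psi)$, take an edge path $(\psi,M,\sigma,K)$ in $\Gamma_p$ and a common point $q$ of $M$ and $N$. We show that the fibres of $c_p$ do not depend on $p\in K$.

Call $(\sigma,q)$ \emph{generic} if $q\notin K$ and the planes $\sigma$ and $\pi$ have no common line through $q$. Then $q\neq p$ and $M\not\subset\pi$, so the image $(N,\psi)$ is non-degenerate. Moreover $\psi\neq\sigma$ and $M\neq K$, so $K\not\subset\psi$ by (G1). Any preimage $(\sigma',q')$, with line $M'$, yields an edge path $(\psi,M',\sigma',K)$ in $\Gamma_p$. By (G2) we get $M'=M$ and $\sigma'=\sigma$. As $q'$ lies on $M$ and $N$, also $q'=q$. So a generic pair forms a fibre by itself.

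For each non-generic pair we choose, independently of $p$, a point $r$ incident with $K$ and $\pi$ such that
$$
c_p(\sigma,q)=c(p,K,r,\pi).
$$
If $q\in K$, take $r=q$. Otherwise there is a line $N_0$ through $q$ in both $\sigma$ and $\pi$, and we take for $r$ the common point of $N_0$ and $K$. Both sides then equal $(N_0,\sigma)$.

If $K\subset\pi$, then all non-generic pairs are mapped to $e$. If $K\not\subset\pi$, then $r\mapsto c(p,K,r,\pi)$ is injective. Indeed, $r=p$ gives $e$, and any other $r$ gives a non-degenerate pair $(N,\psi)$ for which $r$ is the only common point of $N$ and $K$. So two non-generic pairs have the same image if and only if they have the same $r$. None of these descriptions involves $p$.
\qed

By composition we obtain maps $T_\gamma$ for all edge paths $\gamma$ of planes and lines joining two planes, and maps $S_\eta$ for all edge paths $\eta$ of points and lines joining two points. We list their properties.

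\begin{enumerate}[(T1)]
\item The maps $T_\gamma$ and $S_\eta$ are homeomorphisms. For paths of a fixed length, $T_\gamma(x)$ and $S_\eta(x)$ are jointly continuous in $x$ and all vertices involved.
\item Removing a backtrack from the path does not change $T_\gamma$ or $S_\eta$.
\item $\theta(T_\gamma(x))=\theta(x)[\gamma]$ and $\theta(S_\eta(x))=[\eta]^{-1}\theta(x)$.
\item If $p\in\psi$, then $T_{(\psi,N,\pi)}(e)=(N,\psi)$. If $q\in\pi$, then $S_{(q,M,p)}(e)=c(p,M,q,\pi)$.
\end{enumerate}

For (T1), note that the graph of a single step is a continuous image, via $c$, of a compact set of configurations. Property (T2) holds because the steps have the form $c_{\pi'}c_\pi^{-1}$ and $c_{p'}c_p^{-1}$, and (T3) follows from~\eqref{eq:theta}. For (T4), write $e=c(p,M,q,\psi)$ with $q\in N$ and $M\subset\psi$, respectively $e=c(q,M,q,\pi)$.

In particular, all spaces $X(p,\pi)$ are non-empty and homeomorphic to each other.

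\subsection{The two multiplications}\label{sec:mult}

Fix a flag $(p,L,\pi)$. Put $X\define X(p,\pi)$, and define $\vartheta:X\to E(\Gamma,p)$ by $\vartheta(x)\define\theta(x)[\pi,p]$.

\begin{prop}\label{prop:mult}
The space $X$ is an H-space with division, in such a way that $\vartheta$ is a surjective homomorphism.
\end{prop}
\proof
Represent $y\in X$ by a pair $(N,\psi)$, choose an edge path $(\psi,M,\sigma,L)$ in $\Gamma_p$, and put
\begin{equation}\label{eq:dot}
x\cdot y\define T_\gamma(x),\qquad\gamma\define(\pi,L,\sigma,M,\psi,N,\pi).
\end{equation}
If $y\neq e$, then $L\not\subset\psi$ by (G1), so $\gamma$ is unique. If $y=e$, then $\gamma$ is either a closed path of length six in $\Gamma_p$, or a closed path of length four in $\Gamma_p$ followed by a backtrack. As $\Gamma_p$ has girth eight, (T2) shows that $T_\gamma$ is then the identity for all choices. So the product is well defined and $x\cdot e=x$.

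By (T4) the first two steps of $T_\gamma$ map $e$ to $e$, and the last maps $e$ to $y$. So $e\cdot y=y$. Since $\gamma$ stays in $\Gamma_p$ up to $\psi$, we have $[p,\pi][\gamma][\pi,p]=\vartheta(y)$, and (T3) gives $\vartheta(x\cdot y)=\vartheta(x)\vartheta(y)$.

For the second product write $x=c(p,M,q,\pi)$ with $q\in L$, and put
$$
x\circ y\define S_\eta(y),\qquad\eta\define(p,L,q,M,p).
$$
By the proof of Lemma~\ref{lem:T} the path $\eta$ is unique if $x\neq e$. If $x=e$, then $q=p$ or $M=L$, and $S_\eta$ is the identity by (T2). So this product is well defined and $e\circ y=y$. By (T4) the first step of $S_\eta$ maps $e$ to $c(q,L,p,\pi)=e$ and the second maps $e$ to $x$, so $x\circ e=x$. By~\eqref{eq:theta} we have $[\eta]^{-1}=\vartheta(x)$, and (T3) gives $\vartheta(x\circ y)=\vartheta(x)\vartheta(y)$.

By (T1) the required translations are bijective, and both products have compact graphs and are hence continuous. Finally, by Section~\ref{sec:cov} every element of $E(\Gamma,p)$ has the form $[p,\pi][\gamma][\pi,p]$ for some closed path $\gamma$ of planes and lines. This element is $\vartheta(T_\gamma(e))$.
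\qed

\begin{prop}\label{prop:path}
If $\Gamma$ is not covered by a building, then for a suitable flag $(p,L,\pi)$ the kernel of $\vartheta$ contains a non-constant path.
\end{prop}
\proof
By Tits' criterion, $\widetilde\Gamma$ contains two distinct lines through two distinct points. A covering is injective on residues, so their images are lines $L\neq M$ through points $p\neq q$, and $[p,M,q,L,p]=1$. Choose a plane $\pi$ through $L$. Then $M\not\subset\pi$, so $y\define c(p,M,q,\pi)$ is an element of the kernel different from $e$.

Suppose that the kernel contains no non-constant path. By right translation the same holds for all fibres of $\vartheta$, and by (T1) and (T3) for the fibres of $\theta$ on every $X(p,\pi')$.

Let $\pi'$ and $\pi''$ be opposite planes in the residue of some point $r$. Each line $N\subset\pi'$ through $r$ lies on a unique edge path $\gamma_N$ of length four from $\pi'$ to $\pi''$ in $\Gamma_r$. These paths depend continuously on $N$ and are homotopic in $\Gamma$. So for $x\in X(p,\pi')$, the map $N\mapsto T_{\gamma_N}(x)$ is continuous and has its values in one fibre of $\theta$. Its domain is a panel, which is path-connected by (P1). So the map is constant.

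This shows that transport around any 8-cycle in a point residue is the identity. By (T2) and Section~\ref{sec:cov}, $T_\gamma$ is then the identity for every closed path $\gamma$ which is null-homotopic in $\Gamma$. As $\vartheta(y)=1$, this applies to the path in~\eqref{eq:dot}. We obtain $y=e\cdot y=e$, a contradiction.
\qed

\subsection{The flat case}\label{sec:flat}

\begin{lemma}\label{lem:sphere}
If $\Gamma$ is flat, then $X$ is homotopy equivalent to $\Sph^d$ and $X\setminus\{e\}$ is contractible. If moreover $m=n=1$, then $X$ is homeomorphic to $\Sph^3$.
\end{lemma}
\proof
Let $R$ be the point row of $L$ and $Q$ the pencil of planes through $L$. Let $\mathcal{N}$ be the space of lines of $\pi$ not through $p$. Intersecting with two lines of $\pi$ through $p$ shows that $\mathcal{N}\cong(R\setminus\{p\})^2$. By flatness, $X\setminus\{e\}$ consists of all pairs $(N,\psi)$ with $N\in\mathcal{N}$ and $N\subset\psi\neq\pi$. We claim that its projection to $\mathcal{N}$ is locally trivial with fibre $Q\setminus\{\pi\}$.

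Let $q(N)$ be the common point of $N$ and $L$, and fix $N_1\in\mathcal{N}$. In the thick quadrangle $\Gamma_{q(N_1)}$ there is a line $K_1$ opposite both $N_1$ and $L$, that is, coplanar with neither (see~\cite[1.5.1]{Kra}). Choose a plane $\sigma$ through $K_1$ and a point $r\neq q(N_1)$ on $K_1$. By flatness $q(N)\in\sigma$. So for $N$ near $N_1$ there is a unique line $K(N)\subset\sigma$ through $r$ and $q(N)$, and it depends continuously on $N$.

Coplanarity is a closed relation, so $K(N)$ is opposite both $N$ and $L$ in $\Gamma_{q(N)}$ for $N$ near $N_1$. Compose the perspectivities from $N$ to $K(N)$ and from $K(N)$ to $L$ in this quadrangle. The result is a bijection from the pencil of planes through $N$ to $Q$ which fixes $\pi$. It and its inverse are jointly continuous in all variables, which proves the claim.

As $\mathcal{N}$ is contractible and metrizable, the bundle is trivial. So
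$$
X\setminus\{e\}\cong(R\setminus\{p\})^2\times(Q\setminus\{\pi\}),
$$
and its one-point compactification $X$ is the smash product $R\wedge R\wedge Q$. Points in an ANR are non-degenerate base points, so all assertions follow from (P1).
\qed

\emph{Proof of Theorem~\ref{thm:flat}.}
By Proposition~\ref{prop:mult} and Lemma~\ref{lem:sphere} the sphere $\Sph^d$ is an H-space. As $d=2m+n\geq3$, (H1) gives $d\in\{3,7\}$. Since $m\neq3$ by (P2), only the three listed pairs remain.

If $d=7$, then $\vartheta$ is trivial by Proposition~\ref{prop:H}(i). If $d=3$ and $\Gamma$ is not covered by a building, then for the flag of Proposition~\ref{prop:path} it is trivial by Proposition~\ref{prop:H}(ii). As $\vartheta$ is surjective, $\Gamma$ is simply connected in both cases.
\qed

\subsection{The smooth case}\label{sec:smooth}

For flat geometries Theorem~\ref{thm:smooth} follows from Theorem~\ref{thm:flat}. So let $\Gamma$ be smooth and not flat. Write $P\define V_1$, which is connected because the point rows are. Fix a plane $\pi$ whose point space $\Pi$ is not all of $P$, and put
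$$
Y\define\bigcup_{p\in P}X(p,\pi).
$$

\begin{lemma}\label{lem:bundle}
The space $X$ is a closed manifold, and $Y\to P$ is a locally trivial bundle with fibre $X$. The space $Y$ is a connected closed topological manifold of dimension $2m+d$.
\end{lemma}
\proof
The triples $(p,N,\psi)$ with $N\subset\pi$, $N\subset\psi$ and $p\in\psi$ form a connected closed smooth manifold $\widehat Y$ of dimension $2m+n+2m$, as one sees by choosing $N$, $\psi$ and $p$ in this order. By Sard's theorem the projection $\widehat Y\to P$ has a regular value $p_0\notin\Pi$. Its fibre is $X(p_0,\pi)$, which is therefore a closed manifold.

Near $p_0$ there is a continuous section $p\mapsto(N(p),\psi(p))$. Fix a line $L_1\neq N(p_0)$ of $\pi$ and a point $p_1\in L_1$. For $p$ near $p_0$, let $q(p)$ be the common point of $N(p)$ and $L_1$, and let $M(p)\subset\psi(p)$ be the line through $p$ and $q(p)$. Transport along $(p,M(p),q(p),L_1,p_1)$ trivializes $Y$ near $p_0$.

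Suppose that $Y$ is trivial near a point $p'$, and that $p''$ is joined to $p'$ by a line $K$. Local sections of $V_{12}\to V_1$ and $V_{12}\to V_2$ extend $(p'',K,p')$ to a continuous family of edge paths, one starting at each point near $p''$. Transport along these paths shows that $Y$ is trivial near $p''$. As $\Gamma$ is connected, $Y$ is locally trivial everywhere.

So $Y$ is a closed manifold. It is a continuous image of $\widehat Y$, and the two share the open set of non-degenerate triples. This gives the last assertion.
\qed

For the spaces $W$ below we put $\rho(W)\define\sum_{i\geq1}(-1)^{i+1}\dim(\pi_i(W)\otimes\Q)$, provided that the total rank of the homotopy groups is finite. The fundamental group will be abelian or finite, and in the second case it contributes zero. For the rational homotopy theory we use, see~\cite{FHT}.

\begin{lemma}\label{lem:Y}
The group $\pi_1(Y)$ has order at most two. If $d$ is even, then $\chi(Y)\neq0$. If $d$ is odd, then the homotopy groups of $Y$ have finite total rank and $\rho(Y)=1$.
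\end{lemma}
\proof
The elements $e$ form a closed copy of $\Pi$ in $Y$. Its complement consists of the triples with $\psi\neq\pi$ and $p\notin N$. Forgetting first $p$ and then $\psi$ maps it onto the line space $\Pi^*$ of $\pi$. Each of these two maps arises from a proper submersion by removing a closed submanifold on which it is still a submersion. So they are locally trivial, by Ehresmann's theorem for pairs. Their fibres are affine planes and punctured panels, which are contractible by (P1). Hence $Y\setminus\Pi$ is homotopy equivalent to $\Pi^*$.

Let $Y'$ be the universal cover of $Y$, and $\Pi'$ the preimage of $\Pi$. The set $\Pi'$ has codimension $d\geq3$, so it does not separate $Y'$. Therefore $\pi_1(Y\setminus\Pi)\to\pi_1(Y)$ is surjective. If $m>1$, then $Y'=Y$ by (P2). If $m=1$, then $\pi_1(Y)$ has order at most two, and duality gives
$$
H^i(Y,\Pi;\FF_2)\cong H_{d+2-i}(\RP^2;\FF_2)=0\qquad(i\leq2).
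$$
So restriction $H^1(Y;\FF_2)\to H^1(\Pi;\FF_2)$ is an isomorphism. In this case $Y'$ is a double cover, and both $\Pi'$ and $Y'\setminus\Pi'$ are homotopy equivalent to $\Sph^2$.

From now on we use rational coefficients. Put $(g,h)\define(2,2)$ if $m=1$, and $(g,h)\define(m,3)$ otherwise. Both $\Pi'$ and $Y'\setminus\Pi'$ have cohomology ring $\Q[u]/(u^h)$, where $u$ has the even degree $g$. By duality,
$$
H^i(Y',\Pi')\cong H_{2m+d-i}(Y'\setminus\Pi')
$$
is one-dimensional for $i=d+jg$ with $0\leq j<h$, and zero otherwise. So $\chi(Y')=h(1+(-1)^d)$, which settles the case where $d$ is even.

Let $d$ be odd. If $u\in H^g(\Pi')$ does not extend to $Y'$, then $g+1=d$, so $m=n=1$. The exact sequence of the pair then shows that $Y'$ is a rational homology 5-sphere, and $\rho(Y)=1$.

If $u$ does extend, then $H^*(Y')\to H^*(\Pi')$ is surjective. So $H^*(Y')$ is one-dimensional in the degrees $jg$ and $d+jg$ with $0\leq j<h$, and zero otherwise. For degree reasons $u^h=0$, and Poincar\'e duality gives a class $v$ of degree $d$ with $u^{h-1}v\neq0$. Thus $H^*(Y')=\Q[u]/(u^h)\otimes\Lambda(v)$. Choosing cocycles for $u$ and $v$ and a primitive $w$ of $u^h$, we see that the minimal model of $Y'$ is freely generated by $u$, $v$ and $w$. One generator is even and two are odd, so again $\rho(Y)=1$.
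\qed

\emph{Proof of Theorem~\ref{thm:smooth}.}
Take $X$ and $\vartheta$ as in Proposition~\ref{prop:path}, and let $X_0$ be the component of $e$. It is an H-space with division, and the components of $X$ are its right translates. By Lemma~\ref{lem:bundle} it is a closed manifold. It contains a non-constant path in the kernel, so its dimension is positive. Translating a local orientation at $e$ shows that it is orientable.

By Hopf's theorem, $H^*(X_0;\Q)$ is therefore an exterior algebra on $r\geq1$ generators of odd degree. The rational homotopy of $X_0$ has a basis in the same degrees, so $\rho(X_0)=r$. Moreover $\chi(X)=0$, whence $\chi(Y)=\chi(X)\chi(P)=0$. Lemma~\ref{lem:Y} now gives $\rho(Y)=1$.

Consider the homotopy sequence of the bundle $Y\to P$. As $\pi_1(Y)$ and $\pi_0(X)$ are finite, so is $\pi_1(P)$. The sequence also shows that the homotopy groups of $P$ have finite total rank, and that
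$$
1=\rho(Y)=r+\rho(P).
$$
Halperin~\cite{Hal} proved that $\rho\geq0$ for every simply connected space whose rational cohomology and rational homotopy are both finite-dimensional. Applied to the universal cover of $P$, this yields $r=1$.

So $X_0$ has the rational cohomology of a sphere, and $\vartheta$ is trivial on $X_0$ by Proposition~\ref{prop:H}(ii). Hence $\vartheta$ is constant on each component of $X$. As $\vartheta$ is surjective and $Y$ is connected, we conclude that
$$
|E(\Gamma,p)|\leq|\pi_0(X)|\leq|\pi_1(P)|<\infty .
$$
This proves the theorem.
\qed

\begin{remark}
All three parameter pairs in Theorem~\ref{thm:flat} occur. The pair $(1,1)$ is realized by the geometry with group $\SO(3)\times\SO(3)$ in~\cite{SS}, which is covered by a building. We do not know whether there is a simply connected flat geometry with these parameters, nor whether a non-trivial finite group can occur in Theorem~\ref{thm:smooth}.
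\end{remark}

\end{document}
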